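# Primitive elements behave like letters: a short proof of Holtkamp's Poincaré–Birkhoff–Witt theorem for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtkamp proved that the shuffle algebra of planar trees is freely generated by the primitive elements of the free non-associative algebra. His proof relies on Leray's structure theorem. We give a short proof that uses only linear algebra. Distinct letters are algebraically independent for the shuffle product, because their monomials have distinct multidegrees. The transpose of a substitution turns any linearly independent primitive elements into distinct letters, up to terms of higher degree. So these elements are algebraically independent too.

## 1. The theorem

Let $K$ be a field of characteristic zero, let $X$ be a set of letters, and fix $N\in\{2,3,\dots,\omega\}$. A *tree* is a planar rooted tree whose leaves are labelled by letters and whose internal vertices have between $2$ and $N$ children. There is no upper bound if $N=\omega$. We include the empty tree, written $1$.

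Let $A=A(X)$ be the vector space with the trees as a basis. For each integer $k$ with $2\le k\le N$, it has a multilinear operation $\vee^k$, which discards its empty arguments and grafts the others onto a new root. If only one argument remains, the result is that argument. If none remains, the result is $1$.

Thus $A$ is the free unital algebra over the operad $\mathcal{M}ag_N$: a homomorphism out of $A$ is specified by choosing arbitrary images for the letters. The case $N=2$ is the free non-associative algebra, with operad $\mathcal{M}ag$. The case $N=\omega$ corresponds to the operad of Stasheff polytopes.

The operations act factorwise on tensor products. The *co-addition* $\Delta:A\to A\otimes A$ is the homomorphism with $\Delta x=x\otimes1+1\otimes x$ for $x\in X$. It is coassociative and cocommutative, as one checks on letters. Expanding at each leaf of a tree $T$ gives

$$
\Delta T=\sum_{I\subseteq \operatorname{Leaves}(T)} T|_I\otimes T|_{I^c}, \tag{1}
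$$

where $T|_I$ is the tree obtained by substituting $1$ for the leaves outside $I$.

Let $\langle\ ,\ \rangle$ be the bilinear form for which the trees are orthonormal. The *shuffle product* $\ast$ is the transpose of $\Delta$:

$$
\langle a\ast b,\,c\rangle=\langle a\otimes b,\,\Delta c\rangle . \tag{2}
$$

The *degree* of a tree is its number of leaves, and its *multidegree* records how often each letter occurs. There are finitely many trees of each multidegree, and $\Delta$ preserves total multidegree. So (2) defines a commutative, associative, multigraded product with unit $1$. The space of *primitive elements* is the multigraded subspace

$$
W=\{w\in A:\ \Delta w=w\otimes1+1\otimes w\}.
$$

Write $A_n$ and $W_n$ for the components of degree $n$.

**Theorem** (Holtkamp).

1. The commutative algebra $(A,\ast)$ is freely generated by $W$. That is, the natural map $\operatorname{Sym}(W)\to(A,\ast)$ is an isomorphism.

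2. Let $a_n=\dim\mathcal{M}ag_N(n)$ and $b_n=\dim\operatorname{Prim}\mathcal{M}ag_N(n)$ be the dimensions of the multilinear parts of $A$ and $W$ on $n$ letters. Then
$$
\sum_{n\ge1}b_n\frac{t^n}{n!}=\log\Bigl(1+\sum_{n\ge1}a_n\frac{t^n}{n!}\Bigr).
$$

3. Let $n\ge2$, and let $(f_i)$ be an ordered homogeneous basis of $W_1\oplus\dots\oplus W_{n-1}$. The products $f_{i_1}\ast\dots\ast f_{i_k}$ of total degree $n$, with $i_1\le\dots\le i_k$, form a basis of the orthogonal complement of $W_n$ in $A_n$.

4. $(A,\Delta)$ is the cofree conilpotent cocommutative coalgebra on $W$.

For $N=2$ and $N=\omega$, parts 1–3 are Theorem 4.7.5 of [H1], and part 4 is Theorem 4.7.6. The intermediate values of $N$ appear in [H2, §5].

## 2. Earlier proofs and what is new

That $W$ generates $(A,\ast)$ is easy, because primitives are the elements orthogonal to shuffles. This observation is due to Ree [R] for words and to Holtkamp [H1] for trees. The substance of the theorem is that there are no relations. The known routes to this are as follows.

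**Hopf–Leray.** Holtkamp equips $(A,\ast)$ with a second coproduct, the transpose of $\vee^2$. He shows that it is compatible with $\ast$ and invokes Leray's theorem [O]; see also [MM, §7]. The shortest complete earlier proof I know replaces that citation by Hopf's argument, as in [Ha, Theorem 3C.4]. One orders the generators by degree, inducts on their number, and takes a minimal relation. One then expands its coproduct modulo a suitable ideal. The binomial formula produces the derivative of the relation, contradicting minimality.

**Taylor expansion.** One can instead imitate the proof of Cartier's smoothness theorem in [M, §11]. There one constructs derivations dual to the generators and assembles their iterates into a Taylor series. The Leibniz formula shows that this is a homomorphism to a power series ring, and it is the identity to first order.

**Straightening.** For $N=2$, Shestakov and Umirbaev [SU] construct primitive operations and obtain a basis of ordered products of primitives. Pérez-Izquierdo [P] extends this to enveloping algebras of Sabinin algebras. Dimension formulas for $N=2$ were obtained independently of Holtkamp in [BHP].

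**Idempotents.** Loday's structure theorem [L] gives cofreeness for a large class of generalized bialgebras. It assumes that the canonical coalgebra map from the free algebra to the cofree coalgebra is *split* surjective. Its proof constructs a generalized Eulerian idempotent from the splitting.

**The new proof.** What is new here is the reduction of the independence of primitives to the independence of letters, by transposing one substitution (Step 3 below). I have not found this argument in the literature. It simplifies the proofs above in three ways.

- It introduces no second coproduct, derivations, primitive operations or idempotents.
- It uses no binomial, Leibniz or straightening identity. The only compatibility needed is checked on letters, where it is the definition of "primitive".
- It needs no ordering of the generators, no induction on them and no minimal relation.

The individual ingredients are familiar. Substitution of primitives is what makes them an operad [H1, Lemma 3.7.1]. The independence of letters is the transpose of the surjectivity in Loday's hypothesis, although we need no splitting. The comparison of lowest-order terms is standard and also underlies the Taylor argument. Everything needed is proved below.

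## 3. Proof of part 1

Let $A_+$ be the span of the nonempty trees. Let $B$ be the span of the products $a\ast b$ with $a,b\in A_+$.

### Step 1. The primitives generate.

Primitive elements lie in $A_+$, as the coefficient of $1\otimes1$ shows. For $a\in A_+$, formula (1) gives

$$
\Delta a-a\otimes1-1\otimes a\in A_+\otimes A_+ .
$$

For nonempty trees $S$ and $T$, the coefficient of $S\otimes T$ in this element is $\langle S\ast T,a\rangle$. Hence $W=A_+\cap B^\perp$.

In each multidegree, $B$ has a finite basis of vectors with integer coordinates. Their Gram determinant is a positive integer, so it is nonzero in $K$. Therefore

$$
A_+=W\oplus B \tag{3}
$$

is an orthogonal direct sum, and the form is nondegenerate on $W$. A homogeneous element of $B$ is a sum of products of elements of smaller degree. By (3) and induction on degree, $W$ generates $(A,\ast)$.

### Step 2. Distinct letters are algebraically independent.

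By (1) and (2), the shuffle $S\ast T$ of two trees has nonnegative integer coefficients, and the coefficient of $\vee^2(S,T)$ is positive. So every shuffle monomial in the letters is nonzero. Distinct monomials have distinct multidegrees, and are therefore linearly independent.

### Step 3. Linearly independent primitives are algebraically independent.

Let $w_1,\dots,w_r\in W$ be linearly independent. Since the form is nondegenerate on $W$, there are $p_1,\dots,p_r\in W$ with $\langle w_i,p_j\rangle=\delta_{ij}$. Take new letters $Y=\{y_1,\dots,y_r\}$ and consider the substitution homomorphism

$$
\sigma:A(Y)\to A,\qquad y_j\mapsto p_j .
$$

We have $\Delta\sigma=(\sigma\otimes\sigma)\Delta$, because both sides are homomorphisms sending $y_j$ to $p_j\otimes1+1\otimes p_j$. Let

$$
\tau:A\to A(Y),\qquad \tau(a)=\sum_{T\text{ a tree on }Y}\langle a,\sigma T\rangle\,T,
$$

be the transpose of $\sigma$. The sum is finite, since $Y$ is finite and $\sigma T$ has no terms of degree less than $\deg T$.

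As $\sigma$ preserves $\Delta$, its transpose preserves $\ast$:

$$
\langle\tau(a\ast b),T\rangle
=\langle a\otimes b,\Delta\sigma T\rangle
=\langle \tau a\otimes\tau b,\Delta T\rangle
=\langle\tau a\ast\tau b,T\rangle .
$$

Also $\tau(1)=1$, and the choice of the $p_j$ gives

$$
\tau(w_i)=y_i+(\text{terms of degree}\ge2).
$$

Let $F$ be a nonzero polynomial in $r$ commuting variables, and let $F_d$ be its nonzero homogeneous part of lowest degree $d$. Evaluating polynomials with the shuffle product, we get

$$
\tau\bigl(F(w_1,\dots,w_r)\bigr)=F_d(y_1,\dots,y_r)+(\text{terms of degree}>d).
$$

The first term is nonzero by Step 2. Hence $F(w_1,\dots,w_r)\ne0$.

Step 1 shows that $\operatorname{Sym}(W)\to(A,\ast)$ is surjective, and Step 3 shows that it is injective. ∎

**Example.** Write $uv$ for $\vee^2(u,v)$. For $w_1=x_1$, $w_2=x_2$ and $w_3=x_1x_2-x_2x_1$, take $p_1=w_1$, $p_2=w_2$ and $p_3=w_3/2$. Then

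$$
\tau(w_1)=y_1,\qquad \tau(w_2)=y_2,\qquad \tau(w_3)=y_3+(y_1y_2-y_2y_1).
$$

To lowest order, the commutator has become a letter.

## 4. Proof of parts 2–4

**Part 2.** Take $X=\{x_1,\dots,x_n\}$ and a multihomogeneous basis of $W$. By part 1, the shuffle monomials in this basis form a basis of $A$. A multilinear monomial is specified by a set partition of $X$ together with, for each block $J$, one of the $b_{|J|}$ basis elements multilinear in $J$. Thus

$$
a_n=\sum_{k\ge1}\frac1{k!}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\frac{n!}{n_1!\cdots n_k!}\,b_{n_1}\cdots b_{n_k}.
$$

This says that $1+\sum a_nt^n/n!=\exp\bigl(\sum b_nt^n/n!\bigr)$. ∎

In particular, $a_n/n!$ is a Catalan number for $N=2$ and a super-Catalan number for $N=\omega$. Their generating functions give Holtkamp's explicit formulas:

| Operad | $\sum b_nt^n/n!$ | $b_1,b_2,\dots$ |
|---|---|---|
| $\mathcal{M}ag$ | $\log\dfrac{3-\sqrt{1-4t}}2$ | $1,1,8,78,1104,\dots$ |
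| $\mathcal{M}ag_\omega$ | $\log\dfrac{5+t-\sqrt{1-6t+t^2}}4$ | $1,1,14,198,4104,\dots$ |

The first row says that $b_n=(n-1)!\,c'_n$, where $c'_n=1,1,4,13,46,\dots$ are the log-Catalan numbers.

**Part 3.** By (3), the orthogonal complement of $W_n$ in $A_n$ is $B\cap A_n$. Extend $(f_i)$ to a homogeneous basis of $W$. By part 1, the shuffle monomials in this basis with at least two factors form a basis of $B$. A monomial of degree $n$ has at least two factors exactly when all its factors have degree less than $n$. These are the listed products. ∎

**Part 4.** The cofree conilpotent cocommutative coalgebra on $W$ is the space of symmetric tensors $\bigoplus_{k\ge0}(W^{\otimes k})^{\Sigma_k}$ with the deconcatenation coproduct.

Take duals in each multidegree, where all spaces are finite-dimensional, and use the form to identify $A$ and $W$ with their duals. The dual of $(A,\ast)$ is $(A,\Delta)$, by (2). The dual of $\operatorname{Sym}(W)$ is the coalgebra of symmetric tensors, since invariants are dual to coinvariants and deconcatenation is dual to concatenation. So the transpose of the isomorphism in part 1 is the required isomorphism of coalgebras. Its component $A\to W$ is the orthogonal projection. ∎

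## 5. Two further uses of the argument

Neither of these remarks is needed for the theorem.

**Leray's theorem in finite type, without signs.** Let $H=\bigoplus_{n\ge0}H_n$ be a graded unital $K$-algebra, not necessarily associative, with $H_0=K$ and each $H_n$ finite-dimensional. Suppose that $H$ has a graded, counital, coassociative and cocommutative coproduct which is a homomorphism of unital algebras. Then its graded dual $R$ is a polynomial algebra.

To see this, choose homogeneous $v_i\in R_+$ whose classes form a basis of $R_+/R_+^2$. They generate $R$, by induction on degree. As in Step 1, the primitives of $H$ form the annihilator of $K+R_+^2$. So any finitely many of the $v_i$ have dual primitives $p_j\in H$. Step 3, applied with $N=2$ to the substitution $\sigma:A(Y)\to H$, shows that the $v_i$ are algebraically independent. Thus the argument also proves the form of Leray's theorem that the original proof quotes.

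**Part 2 holds over every field.** In any characteristic we still have $W=A_+\cap B^\perp$, so $W$ is the multigraded dual of $A_+/B$. Choose multihomogeneous $v_i$ whose classes form a basis of $A_+/B$. They generate $(A,\ast)$, they have dual primitives, and their number in each multidegree is the dimension of $W$ in that multidegree.

By (1) and induction, the tree $(\cdots(y_1y_2)\cdots)y_k$ has coefficient $1$ in $y_1\ast\dots\ast y_k$. So Step 2 remains valid for squarefree monomials. Step 3 then shows that the squarefree monomials in the $v_i$ are linearly independent. Every multilinear monomial in the $v_i$ is squarefree, so the count in part 2 is unchanged.
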